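\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Trcov}{TrCov}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eL}{e_{\mathrm L}}
\newcommand{\eone}{e_{\mathrm{est},1}}
\newcommand{\etwo}{e_{\mathrm{est},2}}

\title[A Short Proof of Propagation of Chaos for Ensemble Filters]
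{A Short Proof of Wasserstein Propagation of Chaos for Transport Ensemble Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G35, 65C35; secondary 93E11}
\keywords{transport ensemble filters, ensemble Kalman filter, propagation of chaos, Wasserstein distance}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jorgensen, Baptista, Hoffmann, and Marzouk that a transport ensemble filter with $N$ particles stays, with high probability, within Wasserstein distance of order $N^{-1/2}$ of an i.i.d.\ sample from its mean-field limit. We write each particle as a Lipschitz function of its own noise, and observe that the same function, evaluated at the noise of the hidden Markov model, returns the true state and observation. This gives a deterministic error bound in terms of a single i.i.d.\ average and the size of the true noise. The theorem then follows from one application each of Bernstein's and Markov's inequalities, with no estimates on the filtering distributions. Under the original hypotheses, the proof also gives a smaller logarithmic factor and a constant with no explicit dependence on the dimensions.
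\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem Statement}
Let $\Psi:\R^n\to\R^n$ be a dynamics map and $h:\R^n\to\R^m$ an observation map, and combine them into
\[
\Phi(x,\xi,\eta)\coloneqq\bigl(\Psi(x)+\xi,\ h(\Psi(x)+\xi)+\eta\bigr).
\]
We study the hidden Markov model
\begin{equation}\label{eq:hmm}
(X^j,Y^j)=\Phi\bigl(X^{j-1},\xi_\star^{j-1},\eta_\star^{j}\bigr),\qquad j\ge1,
\end{equation}
in which $X^0\sim\mu^0$ and the noises $\xi_\star^{j-1}\sim\nu_\xi^{j-1}$, $\eta_\star^j\sim\nu_\eta^j$ are all independent. A filter approximates the law of the signal $X^j$ given observed values $y^{1:j}=(y^1,\dots,y^j)$ of $Y^{1:j}$.

A \emph{transport ensemble filter}~\cite{JBHM} is specified by a law $\kappa$ on $\R^a$ and a family of analysis maps
\[
T^\mu_{y^\star}:\R^{n+m}\times\R^a\to\R^n,\qquad \mu\in\Pp_2(\R^{n+m}),\quad y^\star\in\R^m,
\]
jointly Borel in $\mu$, $y^\star$, and their arguments. It moves $N$ particles by a forecast step and an analysis step:
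\begin{equation}\label{eq:filter}
\begin{gathered}
z_\ell^{j}=\Phi\bigl(x_\ell^{a,j-1},\xi_\ell^{j-1},\eta_\ell^j\bigr),\qquad
\hat\mu^{f,j}_{XY,N}=\frac1N\sum_{\ell=1}^N\delta_{z_\ell^j},\\
x_\ell^{a,j}=T_{y^j}^{\hat\mu^{f,j}_{XY,N}}\bigl(z_\ell^j,\omega_\ell^j\bigr),\qquad
\hat\mu^{a,j}_{X,N}=\frac1N\sum_{\ell=1}^N\delta_{x_\ell^{a,j}}.
\end{gathered}
\end{equation}
The draws $x_\ell^{a,0}\sim\mu^0$, $\xi_\ell^{j-1}\sim\nu_\xi^{j-1}$, $\eta_\ell^j\sim\nu_\eta^j$, and $\omega_\ell^j\sim\kappa$ are independent of each other and of the model in Equation~\eqref{eq:hmm}. Examples are the ensemble Kalman filter (EnKF)~\cite{Evensen} and the ensemble stochastic map filter (EnSMF)~\cite{SBM}. The particles are dependent because the analysis map is estimated from the whole ensemble. The problem is to bound their distance from independent particles when the data are generated by Equation~\eqref{eq:hmm}.

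\subsection{Related Work}
Mean-field convergence of the EnKF goes back to Le~Gland et al.~\cite{LMT} and Mandel et al.~\cite{MCB}. Calvello et al.~\cite{CMSV} give a streamlined version of the coupling argument of \cite{LMT}, for Gaussian noise, a linear observation map, and fixed data. Dimension-free estimates for variants of the EnKF in linear-Gaussian models appear in \cite{KM,AS,ABS}, and Vuckovic~\cite{Vuckovic} studies propagation of chaos for general nonlinear Markov chains.

The theorem considered here is due to Jorgensen, Baptista, Hoffmann, and Marzouk~\cite[Theorem~3.1]{JBHM}, and theirs is the only earlier proof we know. It allows nonlinear analysis maps, sub-Gaussian noise, and random data. We keep their setting and their synchronous coupling, a classical device~\cite{Sznitman}. The two-term splitting of the one-step error in Equation~\eqref{eq:split}, and the bookkeeping of exponents, also follow their paper.

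We borrow two further ideas. The first is to regard a particle system as the mean-field system driven by the empirical law of its inputs. This is due to Tanaka~\cite{Tanaka} and was developed by Coghi et al.~\cite{CDFM}; see \cite{CNNR} for a pathwise treatment of the continuous-time EnKF. The second is Pinelis's method for proving vector Bernstein inequalities~\cite{Pinelis}. Finally, recursive estimates of the distance between a particle and the signal are familiar from work on filter accuracy~\cite{KLS}, and one is used in \cite[Subsection~3.3]{JBHM}. Our Lemma~\ref{lem:signal} replaces that estimate by an identity.

\subsection{Main Results}
We prove \cite[Theorem~3.1]{JBHM} for all ensemble sizes and confidence levels, under the same hypotheses (Theorem~\ref{thm:main}). The bound we obtain is slightly stronger. For example, if $\tilde\mu^{a,j}_{X,N}$ is the empirical measure of the coupled mean-field particles and $N\ge\log k$, then with probability at least $1-1/k$,
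\[
\max_{1\le j\le J}W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\le C\,\frac{(\log k)^{(J+1)/2}}{\sqrt N}.
\]
The corresponding bound in \cite{JBHM} has exponent $1+J/2$ and requires $N\ge(\log k)^2$.

Our main contribution is the simpler argument. The proof in \cite[Subsections~3.2--3.5]{JBHM} first controls the exact forecast distributions, using a new characterization of sub-Gaussianity and a result on its stability under conditioning. It then runs separate inductions for the tails of the mean-field laws, for their distance from the signal, and for the moments of the interacting ensemble, and finally intersects six families of events. Here these preparations are replaced by one deterministic Lipschitz bound (Lemma~\ref{lem:lip}) and one identity (Lemma~\ref{lem:signal}), and only two events are needed. The proof uses no result of \cite{JBHM}, and the Bernstein inequality it needs is proved in Appendix~\ref{app}.

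Section~\ref{sec:strategy} sets up the argument, Section~\ref{sec:proof} carries it out, and Section~\ref{sec:applications} records the consequences for the EnKF and the EnSMF.

\subsection{Notation and Basic Definitions}
We write $|\cdot|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\cdot\|\le|\cdot|$ for the operator norm. The space $\Pp_2(\R^d)$ of laws with finite second moment carries the Wasserstein distance $W_2(\mu,\nu)=\inf(\E|U-V|^2)^{1/2}$, where the infimum is over couplings of $U\sim\mu$ and $V\sim\nu$. The image of $\mu$ under $f$ is $f_\sharp\mu$. For $V\sim\mu$ we use the Orlicz norm
\[
\|\mu\|_{2,\psi_2}=\|V\|_{2,\psi_2}\coloneqq\inf\bigl\{t>0:\E e^{|V|^2/t^2}\le2\bigr\}.
\]
The covariance matrix is $\Cov(\mu)=\Cov(V)$, and its trace is $\Trcov(V)=\min_c\E|V-c|^2$. This formula and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:elementary}
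\Trcov(f(V))\le\Lip(f)^2\Trcov(V),\qquad
\|\Cov(U,V)\|^2\le\Trcov(U)\Trcov(V).
\end{equation}
The symbol $\lesssim$ hides a constant that depends only on the list $\mathcal Q$ in Theorem~\ref{thm:main}. In particular, such constants never depend on the data.

\section{Mean-Field Approximation and Proof Strategy}\label{sec:strategy}

\subsection{Mean-Field Dynamics}
Fix a horizon $J\ge1$ and data $y^{1:J}$. The mean-field laws are defined by $\tilde\mu_X^{a,0}=\mu^0$ and
\begin{equation}\label{eq:mf}
\tilde\mu^{f,j}_{XY}=\Phi_\sharp\bigl(\tilde\mu_X^{a,j-1}\otimes\nu_\xi^{j-1}\otimes\nu_\eta^j\bigr),\qquad
\tilde\mu_X^{a,j}=\Bigl(T_{y^j}^{\tilde\mu^{f,j}_{XY}}\Bigr)_\sharp\bigl(\tilde\mu^{f,j}_{XY}\otimes\kappa\bigr).
\end{equation}
The synchronous coupling reuses the draws of Equation~\eqref{eq:filter}. It sets $v_\ell^{a,0}=x_\ell^{a,0}$ and
\begin{equation}\label{eq:coupling}
v_\ell^{a,j}=T_{y^j}^{\tilde\mu^{f,j}_{XY}}\Bigl(\Phi\bigl(v_\ell^{a,j-1},\xi_\ell^{j-1},\eta_\ell^j\bigr),\omega_\ell^j\Bigr),\qquad
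\tilde\mu^{a,j}_{X,N}=\frac1N\sum_{\ell=1}^N\delta_{v_\ell^{a,j}}.
\end{equation}
For fixed data the $v_\ell^{a,j}$ are i.i.d.\ with law $\tilde\mu_X^{a,j}$. Matching particles with equal indices gives
\begin{equation}\label{eq:eps}
W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\le
\varepsilon_j\coloneqq\Bigl(\frac1N\sum_{\ell=1}^N\bigl|x_\ell^{a,j}-v_\ell^{a,j}\bigr|^2\Bigr)^{1/2}.
\end{equation}

\subsection{Idea of the Proof}
Collect all the randomness used by one particle into an \emph{input}
\[
w=\bigl(x^0,(\xi^{j-1},\eta^j,\omega^j)_{j=1}^J\bigr)\in\R^D,\qquad D=n+J(n+m+a).
\]
The inputs $w_1,\dots,w_N$ of the particles are i.i.d. Their law and empirical measure are
\[
\pi=\mu^0\otimes\bigotimes_{j=1}^J\bigl(\nu_\xi^{j-1}\otimes\nu_\eta^j\otimes\kappa\bigr),\qquad
\pi_N=\frac1N\sum_{\ell=1}^N\delta_{w_\ell}.
\]
For any $\rho\in\Pp_2(\R^D)$, define \emph{solution maps} on all of $\R^D$ by $A^0_\rho(w)=x^0$ and
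\begin{equation}\label{eq:maps}
F^j_\rho(w)=\Phi\bigl(A_\rho^{j-1}(w),\xi^{j-1},\eta^j\bigr),\quad
\mu^j_\rho=(F_\rho^j)_\sharp\rho,\quad
A^j_\rho(w)=T_{y^j}^{\mu^j_\rho}\bigl(F_\rho^j(w),\omega^j\bigr).
\end{equation}
Lemma~\ref{lem:lip} will show that $\mu_\rho^j\in\Pp_2$, so that the recursion makes sense. Both particle systems are instances of it: by induction on $j$,
\begin{equation}\label{eq:identify}
\hat\mu^{f,j}_{XY,N}=\mu^j_{\pi_N},\quad x_\ell^{a,j}=A^j_{\pi_N}(w_\ell),
\qquad\quad
\tilde\mu^{f,j}_{XY}=\mu^j_{\pi},\quad v_\ell^{a,j}=A^j_{\pi}(w_\ell).
\end{equation}
Indeed, for $\rho=\pi_N$, Equation~\eqref{eq:maps} evaluated at $w_\ell$ is Equation~\eqref{eq:filter}. Under $\pi$, the variables $A_\pi^{j-1},\xi^{j-1},\eta^j,\omega^j$ are independent, since the first involves only earlier coordinates. Hence the laws of $F_\pi^j$ and $A_\pi^j$ obey Equation~\eqref{eq:mf}, and evaluation at $w_\ell$ gives Equation~\eqref{eq:coupling}.

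The difficulty caused by random data is that an error in estimating the analysis map is multiplied by the \emph{innovation}, the difference between a particle's predicted observation and $Y^j$. To control it, we give the signal an input of its own:
\[
w_\star\coloneqq\bigl(X^0,(\xi_\star^{j-1},\eta_\star^j,0)_{j=1}^J\bigr).
\]
A particle with this input predicts each observation exactly, so the analysis step never moves it, and it follows the signal. An innovation is therefore a component of $F^j_\pi(w_\ell)-F^j_\pi(w_\star)$. A Lipschitz bound on the solution maps thus controls the innovations, as well as the moments of both systems.

\section{Proving Convergence to the Mean-Field}\label{sec:proof}
We state the theorem in Subsection~\ref{sub:statements}. Subsections~\ref{sub:maps} and~\ref{sub:error} bound the error for every realization of the inputs, and Subsection~\ref{sub:final} turns this into a high-probability statement.

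\subsection{Mean-Field Limit Statements}\label{sub:statements}
The hypotheses are those of \cite{JBHM} and are listed in Subsection~\ref{sub:maps}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:dyn} and~\ref{ass:tef} hold, fix $J\ge1$, and run Equations~\eqref{eq:filter} and~\eqref{eq:coupling} with $y^{1:J}=Y^{1:J}$. Put
\[
r=(1+2\eL)^{J-1},\qquad
p_j=r\Bigl(\eone+(j-1)\max\bigl(\eL,\eone+\tfrac12\bigr)\Bigr).
\]
There is a constant $C$, depending only on
\[
\mathcal Q=(J,\sigma_X,\sigma_{\max},\lambda_{\max},\sigma_\kappa,L_\Psi,L_h,L_g,C_{\mathrm L},\eL,C_{\mathrm{est}},\eone,\etwo),
\]
with the following property. Let $N\ge1$, $k\ge2$, and $\tau=\max\bigl(\sqrt{(\log k)/N},\,(\log k)/N\bigr)$. With probability at least $1-1/k$ over the particle draws and the observations,
\begin{equation}\label{eq:main}
W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\le\varepsilon_j\le C(1+\tau)^{p_j}(\log k)^{j/2}\,\tau
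\qquad\text{for all }1\le j\le J.
\end{equation}
In particular, on the same event,
\begin{equation}\label{eq:original}
W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\le
C\Bigl(1+\Bigl(\frac{\log k}{\sqrt N}\Bigr)^{p_j}\Bigr)\frac{(\log k)^{1+j/2}}{\sqrt N}
\qquad\text{for all }1\le j\le J,
\end{equation}
and, if $N\ge\log k$,
\begin{equation}\label{eq:large}
\max_{1\le j\le J}W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\le C\,\frac{(\log k)^{(J+1)/2}}{\sqrt N}.
\end{equation}
\end{theorem}

\begin{remark}
Equation~\eqref{eq:original} is the first assertion of \cite[Theorem~3.1]{JBHM}. Equation~\eqref{eq:large} implies the second, since $N\ge(\log k)^2$ gives $N\ge\sqrt N\ge\log k$. The constant there may also depend on $n,m,a,b,L_y,e_y$. Our constant can still grow with the dimension through the parameters in $\mathcal Q$; for instance, $\sigma_X$ is of order $\sqrt n$ for a standard Gaussian initial law. As in \cite{JBHM}, it is not uniform in $J$.
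\end{remark}

\begin{corollary}\label{cor:exp}
In the setting of Theorem~\ref{thm:main},
$\E\max_{1\le j\le J}W_2\bigl(\hat\mu^{a,j}_{X,N},\tilde\mu^{a,j}_{X,N}\bigr)\lesssim N^{-1/2}$.
\end{corollary}

\begin{proof}
Take $k=e^u$ with $u\ge1$, so that $\tau\le u/\sqrt N$. By Equation~\eqref{eq:main}, $\sqrt N\max_j\varepsilon_j$ exceeds $C(2u)^{p_J}u^{1+J/2}$ with probability at most $e^{-u}$. Integrate this tail bound.
\end{proof}

\subsection{Controlling the Solution Maps}\label{sub:maps}
In addition to the independence built into Equations~\eqref{eq:hmm} and~\eqref{eq:filter}, we assume the following. All constants and exponents are finite and nonnegative, and $\sigma_X>0$.

\begin{assumption}[Dynamics]\label{ass:dyn}
We have $\Lip(\Psi)\le L_\Psi$, $\Lip(h)\le L_h$, and, for $j\ge1$,
\[
\|\mu^0\|_{2,\psi_2}\le\sigma_X,\qquad
\|\nu_\xi^{j-1}\|_{2,\psi_2}\le\sigma_{\max},\qquad
\|\nu_\eta^j\|_{2,\psi_2}\le\lambda_{\max}.
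\]
\end{assumption}

\begin{assumption}[Transport Ensemble Filter]\label{ass:tef}
For some $L_g$-Lipschitz $g:\R^{n+m}\to\R^b$, the following hold for all $\mu,\nu\in\Pp_2(\R^{n+m})$, $x\in\R^n$, $y,y^\star\in\R^m$, and $\omega\in\R^a$.
\begin{enumerate}
\item[(1a)] $\Lip(T^\mu_{y^\star})\le C_{\mathrm L}\bigl(1+\Trcov(\mu)^{\eL}\bigr)$.
\item[(1b)] The dependence on the measure satisfies
\begin{align*}
\bigl|T^\nu_{y^\star}(x,y,\omega)-T^\mu_{y^\star}(x,y,\omega)\bigr|
&\le C_{\mathrm{est}}\bigl(1+\Trcov(\nu)^{\eone}+\Trcov(\mu)^{\etwo}\bigr)\\
&\quad\cdot\bigl(|\omega|+|y-y^\star|\bigr)\,\bigl\|\Cov(g_\sharp\nu)-\Cov(g_\sharp\mu)\bigr\|.
\end{align*}
\item[(2)] $\|\kappa\|_{2,\psi_2}\le\sigma_\kappa$.
\item[(3)] $|T^\nu_{y^\star}(x,y,\omega)-x|\le L_y\bigl(1+\Trcov(\nu)^{e_y}\bigr)\bigl(|\omega|+|y-y^\star|\bigr)$.
\end{enumerate}
\end{assumption}

Put $K=\sigma_X+J(\sigma_{\max}+\lambda_{\max}+\sigma_\kappa)$. The triangle inequality for the Orlicz norm gives
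\begin{equation}\label{eq:subg}
\int e^{|w|^2/K^2}\dd\pi(w)\le2,\qquad \E e^{|w_\star|^2/K^2}\le2.
\end{equation}
Write $M(\rho)=1+\int|w|^2\dd\rho(w)$. Since $1+s\le e^s$, we have $M(\pi)\le1+K^2\lesssim1$.

\begin{lemma}\label{lem:lip}
For all data $y^{1:J}$ and all $\rho\in\Pp_2(\R^D)$, the recursion in Equation~\eqref{eq:maps} is well defined, and
\[
\Lip(F^j_\rho)^2+\Trcov(\mu^j_\rho)\lesssim M(\rho)^r,\qquad 1\le j\le J.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_j=1+\Lip(F_\rho^j)$ and $t_j=\Lambda_j^2M(\rho)\ge1$. Since $\Lip(\Phi)\lesssim1$, we have $t_1\lesssim M(\rho)$. If $t_j<\infty$, then $\mu_\rho^j\in\Pp_2$, and $\Trcov(\mu_\rho^j)\le t_j$ by Equation~\eqref{eq:elementary}. So $A_\rho^j$ is defined, and (1a) gives $\Lip(A_\rho^j)\lesssim t_j^{\eL}\Lambda_j$. For $j<J$, composing with $\Phi$ gives $\Lambda_{j+1}\lesssim t_j^{\eL}\Lambda_j$, that is, $t_{j+1}\lesssim t_j^{1+2\eL}$. Hence $t_j\lesssim M(\rho)^{(1+2\eL)^{j-1}}\le M(\rho)^r$.
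\end{proof}

\begin{lemma}[The signal is a particle]\label{lem:signal}
If $y^{1:J}=Y^{1:J}$, then $F_\pi^j(w_\star)=(X^j,Y^j)$ for $1\le j\le J$.
\end{lemma}

\begin{proof}
We have $A_\pi^0(w_\star)=X^0$. If $A_\pi^{j-1}(w_\star)=X^{j-1}$, then $F_\pi^j(w_\star)=(X^j,Y^j)$ by Equation~\eqref{eq:hmm}. It follows that $A_\pi^j(w_\star)=T_{Y^j}^{\mu_\pi^j}(X^j,Y^j,0)=X^j$, because the right side of (3) vanishes when $y=y^\star$ and $\omega=0$.
\end{proof}

\subsection{Bounding the Interaction Error}\label{sub:error}
Fix $w_\star$, and with it the data $y^{1:J}=Y^{1:J}$. Define the centered mean-field features $G^j$, and collect the statistics we need into one Euclidean vector $H$:
\[
G^j=g\circ F_\pi^j-\int g\circ F_\pi^j\dd\pi,\qquad
H(w)=\Bigl(|w|^2,\ \bigl(G^j(w),\,G^j(w)G^j(w)^\top\bigr)_{j=1}^J\Bigr).
\]
These functions do not depend on $w_1,\dots,w_N$. Lemma~\ref{lem:lip} gives $\Lip(F_\pi^j)\lesssim1$, so
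\begin{equation}\label{eq:growth}
|G^j(w)|\lesssim\int|w-w'|\dd\pi(w')\lesssim1+|w|,\qquad |H(w)|\lesssim1+|w|^2.
\end{equation}
The interaction error is controlled by the single sampling error
\[
\theta\coloneqq\Bigl|\frac1N\sum_{\ell=1}^NH(w_\ell)-\int H\dd\pi\Bigr|.
\]

\begin{proposition}\label{prop:det}
For every realization of $w_\star,w_1,\dots,w_N$,
\[
\varepsilon_j\lesssim(1+\theta)^{p_j}\bigl(1+\theta+|w_\star|^2\bigr)^{j/2}\,\theta,\qquad1\le j\le J.
\]
\end{proposition}

\begin{proof}
Put $S=1+\theta$ and $R=(S+|w_\star|^2)^{1/2}$. Let $\|\cdot\|_N$ and $\Cov_N$ denote the $L^2$ norm and the covariance under $\pi_N$. Fix $j$ and abbreviate
\[
\hat F=F^j_{\pi_N},\qquad\tilde F=F^j_\pi,\qquad\hat\mu=\mu^j_{\pi_N},\qquad\tilde\mu=\mu^j_\pi,\qquad G=G^j.
\]
The first coordinate of $H$ gives $M(\pi_N)\le M(\pi)+\theta\lesssim S$. Lemma~\ref{lem:lip}, Equation~\eqref{eq:growth}, and $\Lip(\Phi)\lesssim1$ therefore yield
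\begin{equation}\label{eq:apriori}
\Trcov(\hat\mu)\lesssim S^r,\quad\ \Trcov(\tilde\mu)\lesssim1,\quad\
\|G\|_N^2\lesssim S,\quad\ \|\hat F-\tilde F\|_N\lesssim\varepsilon_{j-1}.
\end{equation}

\emph{Covariances.} Let $U=g\circ\hat F$, $V=g\circ\tilde F$, and $\bar G=\int G\dd\pi_N$. Since $V-G$ is constant and $\int G\dd\pi=0$,
\begin{align*}
\Cov(g_\sharp\hat\mu)-\Cov(g_\sharp\tilde\mu)
&=\Cov_N(U-V,U)+\Cov_N(G,U-V)\\
&\quad+\int GG^\top\dd(\pi_N-\pi)-\bar G\bar G^\top.
\end{align*}
By Equations~\eqref{eq:elementary} and~\eqref{eq:apriori} and $r\ge1$, the first two terms have norm $\lesssim S^{r/2}\varepsilon_{j-1}$. The third has norm at most $\theta$. For the fourth, we have both $|\bar G|\le\theta$ and $|\bar G|\le\|G\|_N$, so $|\bar G|^2\lesssim\min(\theta^2,1+\theta)\le2\theta$. Thus
\begin{equation}\label{eq:cov}
\bigl\|\Cov(g_\sharp\hat\mu)-\Cov(g_\sharp\tilde\mu)\bigr\|\lesssim S^{r/2}\varepsilon_{j-1}+\theta.
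\end{equation}

\emph{Innovations.} Let $\tilde F_Y$ be the $\R^m$-component of $\tilde F$. By Lemmas~\ref{lem:signal} and~\ref{lem:lip},
\begin{equation}\label{eq:innovation}
|\omega^j|+|\tilde F_Y(w)-Y^j|\le|w|+|\tilde F(w)-\tilde F(w_\star)|\lesssim|w|+|w_\star|.
\end{equation}
As a function of $w$, the right side has $L^2(\pi_N)$ norm $\lesssim R$.

\emph{The recursion.} By Equation~\eqref{eq:identify} and the triangle inequality,
\begin{equation}\label{eq:split}
\varepsilon_j\le
\bigl\|T^{\hat\mu}_{Y^j}(\hat F,\omega^j)-T^{\hat\mu}_{Y^j}(\tilde F,\omega^j)\bigr\|_N
+\bigl\|T^{\hat\mu}_{Y^j}(\tilde F,\omega^j)-T^{\tilde\mu}_{Y^j}(\tilde F,\omega^j)\bigr\|_N.
\end{equation}
Apply (1a) to the first term, and (1b) with $(\nu,\mu)=(\hat\mu,\tilde\mu)$ to the second. Since $S,R\ge1$, Equations~\eqref{eq:apriori}--\eqref{eq:innovation} give
\[
\varepsilon_j\lesssim S^{r\eL}\varepsilon_{j-1}+S^{r\eone}R\bigl(S^{r/2}\varepsilon_{j-1}+\theta\bigr)
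\lesssim S^qR\,\varepsilon_{j-1}+S^{p_1}R\,\theta,
\]
where $q=r\max(\eL,\eone+\frac12)$. As $\varepsilon_0=0$ and $p_j=p_1+(j-1)q$, induction gives $\varepsilon_j\lesssim S^{p_j}R^j\theta$.
\end{proof}

\subsection{Proof of the Main Result}\label{sub:final}
It remains to bound $\theta$ and $|w_\star|$. We use the following standard form of Bernstein's inequality, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bernstein}
Let $\zeta_1,\dots,\zeta_N$ be independent centered random vectors in a Euclidean space, with $\E e^{|\zeta_\ell|}\le2$. For every $u>0$,
\[
\P\biggl(\Bigl|\frac1N\sum_{\ell=1}^N\zeta_\ell\Bigr|\ge2\max\Bigl(\sqrt{\frac uN},\frac uN\Bigr)\biggr)\le2e^{-u}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u=\log(4k)\le3\log k$. Fix $w_\star$, which is independent of $w_1,\dots,w_N$. By Equation~\eqref{eq:growth}, there is $B=B(\mathcal Q)$ such that the i.i.d.\ centered vectors $\zeta_\ell=B^{-1}\bigl(H(w_\ell)-\int H\dd\pi\bigr)$ satisfy $|\zeta_\ell|\le\frac14(1+|w_\ell|^2/K^2)$. Jensen's inequality and Equation~\eqref{eq:subg} give $\E e^{|\zeta_\ell|}\le(2e)^{1/4}<2$. By Lemma~\ref{lem:bernstein}, $\theta\le6B\tau$ except with probability at most $2e^{-u}$. This holds for each value of $w_\star$, and hence also after averaging over $w_\star$.\footnote{The solution maps are jointly Borel in the data and the inputs. This follows by induction on $j$, since $T$ is Borel and the Borel $\sigma$-algebra of $\Pp_2$ is generated by integrals of bounded continuous functions.}

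By Markov's inequality and Equation~\eqref{eq:subg}, $|w_\star|^2\le K^2u$ except with probability at most $2e^{-u}$. Both bounds therefore hold with probability at least $1-4e^{-u}=1-1/k$.

Since $k\ge2$, we have $\tau\le2(\log k)/\sqrt N$. So on this event $\theta\lesssim\tau$ and $1+\theta+|w_\star|^2\lesssim\log k$, and Proposition~\ref{prop:det} with Equation~\eqref{eq:eps} gives Equation~\eqref{eq:main}. Equation~\eqref{eq:original} follows from the same bound on $\tau$ and the inequality $(1+s)^p\le2^p(1+s^p)$. If $N\ge\log k$, then $\tau=\sqrt{(\log k)/N}\le1$, which gives Equation~\eqref{eq:large}.
\end{proof}

\section{Applications to Filtering Algorithms}\label{sec:applications}
Because the hypotheses are unchanged, Theorem~\ref{thm:main} and Corollary~\ref{cor:exp} cover both examples of \cite{JBHM}. For the EnKF with observation-noise covariance $\Gamma\succeq\lambda_{\min}I_m$, where $\lambda_{\min}>0$, the analysis map is
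\[
T^\mu_{y^\star}(x,y)=x+\Cov(X,Y)\bigl(\Cov(h(X))+\Gamma\bigr)^{-1}(y^\star-y),\qquad(X,Y)\sim\mu.
\]
By \cite[Lemma~4.1]{JBHM}, it satisfies Assumption~\ref{ass:tef} with $g(x,y)=(x,y,h(x))$ and constants depending only on $\lambda_{\min}$ and $L_h$. Under Assumption~\ref{ass:dyn}, Equation~\eqref{eq:large} thus holds for the EnKF whenever $N\ge\log k$, with $C$ depending only on $J,\sigma_X,\sigma_{\max},\lambda_{\max},\lambda_{\min},L_\Psi,L_h$.

For the regularized EnSMF with Lipschitz features, Assumption~\ref{ass:tef} is verified in \cite[Subsection~4.2]{JBHM}. Equation~\eqref{eq:large} holds for it as well, although the constants in that verification depend on the dimension.

\appendix
\section{Auxiliary Result}\label{app}
The following argument is the method of Pinelis~\cite{Pinelis}, specialized to Euclidean space.

\begin{proof}[Proof of Lemma~\ref{lem:bernstein}]
The function $\varphi(x)=\cosh|x|$ is smooth. Its Hessian has eigenvalue $\cosh|x|$ in the radial direction and $\sinh|x|/|x|\le\cosh|x|$ in the others, so $\nabla^2\varphi\preceq\varphi I$. Also $\varphi(x+z)\le\varphi(x)e^{|z|}$. Taylor's formula gives
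\[
\varphi(x+z)-\varphi(x)-\nabla\varphi(x)\cdot z
\le\varphi(x)\int_0^1(1-s)|z|^2e^{s|z|}\dd s
=\varphi(x)\bigl(e^{|z|}-1-|z|\bigr).
\]
For $0<t\le1$, comparing power series shows that $\E(e^{t|\zeta_\ell|}-1-t|\zeta_\ell|)\le t^2\,\E(e^{|\zeta_\ell|}-1)\le t^2$. As $\zeta_\ell$ is centered, $\E\varphi(x+t\zeta_\ell)\le e^{t^2}\varphi(x)$ for every $x$. By independence, $Z=\sum_\ell\zeta_\ell$ satisfies
\[
\E e^{t|Z|}\le2\,\E\varphi(tZ)\le2e^{Nt^2}.
\]
Markov's inequality now gives $\P\bigl(|Z|/N\ge t+u/(Nt)\bigr)\le2e^{-u}$. Take $t=\min(1,\sqrt{u/N})$.
\end{proof}

\end{document}
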